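# The phase transition in pattern maximum likelihood for every cover degree and for the Bethe permanent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Fernandes, Kashyap and Krishnapur showed that, as the alphabet size $k$ grows, the uniform distribution changes from a local maximum to a local minimum of the pattern likelihood. They proved the same for the degree-$M$ Bethe approximation when $M$ is sufficiently large in terms of $k$ and the pattern, and conjectured it for the Bethe approximation itself. We prove this conjecture. We also prove the transition for every degree $M$, and locate it, uniformly in $M$, in a window of width $O(1/n)$, where $n$ is the pattern length. Finally, we show that the degree needed to reproduce the Bethe behaviour is $O(n)$, which is the optimal order. The main tool is a variance estimate for a random contingency table, uniform in both $k$ and $M$.

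## 1. Introduction

### Setting

Fix a pattern with multiplicities $\mu_1,\dots,\mu_m\ge1$, where $m\ge2$. Put
$$n=\sum_j\mu_j,\qquad S=\sum_j\mu_j(\mu_j-1),\qquad \Upsilon=\frac{n(n-1)}S,$$
with $\Upsilon=\lfloor\Upsilon\rfloor=\infty$ if $S=0$. Throughout, $k\ge m$ is an integer and $\mu_j=0$ for $m<j\le k$.

For an integer $M\ge1$, let $\omega(t)=(M-t)!/t!$ for $0\le t\le M$. The *weight* of a table $A=(a_{ij})$ with entries in $\{0,\dots,M\}$ is $w(A)=\prod_{i,j}\omega(a_{ij})$. Let $\mathcal A_{k,M}$ be the set of $k\times k$ such tables with all row and column sums $M$.

Vontobel's degree-$M$ Bethe permanent [3] is the $M$th root of the average permanent of the $M$-lifts of a matrix. By [1, Proposition 2],
$$\operatorname{per}_M(\Theta)^M=(M!)^{2k-k^2}\sum_{A\in\mathcal A_{k,M}}w(A)\prod_{i,j}\Theta_{ij}^{a_{ij}}.\tag{1}$$
In particular, $\operatorname{per}_1$ is the permanent. The Bethe permanent of a positive matrix is defined by
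$$\log\operatorname{per}_\infty(\Theta)=\max_\Gamma\sum_{i,j}\bigl(\Gamma_{ij}\log\Theta_{ij}+\phi(\Gamma_{ij})\bigr),\tag{2}$$
where $\Gamma$ ranges over doubly stochastic matrices and $\phi(t)=-t\log t+(1-t)\log(1-t)$.

For a probability vector $p\in\mathbb R^k$ and $1\le M\le\infty$, let
$$\beta_{k,M}(p)=\operatorname{per}_M\bigl((p_i^{\mu_j})_{i,j}\bigr).$$
Up to a constant, $\beta_{k,1}$ is the pattern likelihood of Orlitsky et al. [4], and $\beta_{k,\infty}$ is its Bethe approximation. Let $U_k$ be the uniform distribution.

### Previous results

Fernandes and Kashyap [2], and [1, Theorem 1], showed that $U_k$ is a local maximum of $\beta_{k,1}$ if $k<\Upsilon$, and a local minimum if $k>\Upsilon$.

For $M>1$, the best result I know is the main theorem of Chan, Fernandes, Kashyap and Krishnapur [1, Theorem 3]. Define
$$q(k)=(k-1)\bigl(kS-n(n-1)\bigr)+n.$$
They give a threshold $\Upsilon_B$ with these properties:

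- For $k\ge3$, $q(k)<0$ if $k<\Upsilon_B$, and $q(k)>0$ if $k>\Upsilon_B$.
- For $m=2$, $\Upsilon_B>2$ if $\mu_1=\mu_2$, and $\Upsilon_B<2$ otherwise.

In the main case, $\Upsilon_B$ is the larger root of $q$. They prove that $U_k$ is a local maximum of $\beta_{k,M}$ if $k<\Upsilon_B$, and a local minimum if $k>\Upsilon_B$, provided $M$ is finite and exceeds an unspecified bound depending on $k$ and the pattern. The case $M=\infty$ is conjectured in [1, Section 6], where even differentiability at $U_k$ is left open.

Later work compares the values of $\operatorname{per}_M$ and the permanent: for all $M$ in [5], for $M=2$ in [6, 7], and for $M=\infty$ on low-rank matrices in [8]. Such comparisons do not determine the type of a critical point.

### New results

**Theorem 1.** Let $k\ge m$.

**(a) Every degree.** Let $1\le M\le\infty$, and exclude the single case $k=2$, $\{\mu_1,\mu_2\}=\{1,2\}$. Then $U_k$ is a strict local maximum of $\beta_{k,M}$ if $k<\lfloor\Upsilon\rfloor$, and a strict local minimum if $k>\lfloor\Upsilon\rfloor$. At $k=\lfloor\Upsilon\rfloor$, it is a strict local maximum if $\Upsilon-k\ge4/(n-1)$, and a strict local minimum if $k=\Upsilon$ and $M\ge2$.

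**(b) The Bethe permanent.** $U_k$ is a strict local maximum of $\beta_{k,\infty}$ if $k<\Upsilon_B$, and a strict local minimum if $k>\Upsilon_B$. For $k\ge3$, $\beta_{k,\infty}$ is real-analytic near $U_k$.

**(c) The required degree.** There is an absolute constant $C$ with the following property. If $q(k)\ne0$ and $M>Cn/|q(k)|$, then $U_k$ is a strict local maximum of $\beta_{k,M}$ when $q(k)<0$, and a strict local minimum when $q(k)>0$. In particular, the conclusion of [1, Theorem 3] holds simultaneously for all $k$ once $M>Cn$. Here $Cn$ cannot be replaced by $o(n)$.

The case excluded in (a) is a true exception: there $\Upsilon=3$, but $U_2$ is a local minimum for $M\ge8$.

Part (b) has a short direct proof. Parts (a) and (c) rest on the next theorem. For finite $M$, draw $A\in\mathcal A_{k,M}$ with probability proportional to $w(A)$. Define $R=R_{k,M}$ and $\tau=\tau_{k,M}$ by
$$\operatorname{Var}(a_{11})=\frac{M(k-1)}{k^2}\,R,\qquad \frac1R=1-\frac{\tau}{(k-1)^2}.\tag{3}$$
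Thus $\tau_{k,1}=0$. It was shown in [1, Proposition 5] that $\tau_{k,M}\to1$ as $M\to\infty$ with $k$ fixed.

**Theorem 2.** There is an absolute constant $C$ such that, for all integers $k,M\ge2$,
$$0<\tau_{k,M}<2\qquad\text{and}\qquad|\tau_{k,M}-1|\le C/M.$$

For $k=2$ all tables have weight $1$, so $a_{11}$ is uniform on $\{0,\dots,M\}$, as noted in [1]. Hence
$$\tau_{2,M}=1-\frac3{M+2}.\tag{4}$$
This proves Theorem 2 for $k=2$ and shows that the rate $1/M$ is optimal.

Section 2 deduces Theorem 1 from Theorem 2. Sections 3–6 prove Theorem 2 for $k\ge3$.

## 2. Proof of Theorem 1

Set $\tau_{k,\infty}=1$. For $k\ge3$, set $R_{k,\infty}=(k-1)^2/(k(k-2))$, in agreement with (3). Define
$$\Delta=q(k)+n(\tau-1)=(k-1)\bigl(kS-n(n-1)\bigr)+n\tau.$$

**Proposition 3.** For $1\le M\le\infty$, $U_k$ is a strict local maximum of $\beta_{k,M}$ if $\Delta<0$, and a strict local minimum if $\Delta>0$.

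For finite $M$ this is a reformulation of [1, Lemma 4].

*Proof.* Suppose first that $(k,M)\ne(2,\infty)$. Let $J$ be the all-one matrix, $\Pi=I-J/k$, and $\Phi(X)=\log\operatorname{per}_M((e^{X_{ij}}))$. We claim that, in the Frobenius norm,
$$\Phi(X)=\Phi(0)+\frac1k\sum_{i,j}X_{ij}+\frac{R}{2(k-1)}\|\Pi X\Pi\|^2+O(\|X\|^3).\tag{5}$$

*Finite $M$.* By (1), $M(\Phi(X)-\Phi(0))$ is the cumulant generating function of $A$. The law of $A$ is invariant under row and column permutations, and its line sums are constant. Therefore
$$\mathbb E a_{ij}=\frac Mk,\qquad\operatorname{Cov}(a_{ij},a_{i'j'})=\frac{MR}{k-1}\Pi_{ii'}\Pi_{jj'},$$
which gives (5).

*$M=\infty$ and $k\ge3$.* The function $H(\Gamma)=\sum_{i,j}\phi(\Gamma_{ij})$ has the unique maximizer $J/k$ among doubly stochastic matrices. This is known [9, Section 3], and we recall the reason. A row with at most two nonzero entries contributes $0$, while the uniform row contributes at least $\log k-1>0$. Any other row has entries $u>v$ with $u+v<1$. Then $u(1-u)>v(1-v)$. Since $\phi'(t)=-2-\log(t(1-t))$, moving $u$ and $v$ towards each other strictly increases the row's contribution.

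By compactness, all maximizers in (2) for $\Theta=(e^{X_{ij}})$ tend to $J/k$ as $X\to0$. For small $X$ they are therefore interior, and satisfy
$$\Pi\bigl(X+\nabla H(\Gamma)\bigr)\Pi=0.$$
The Hessian of $H$ at $J/k$ is $\phi''(1/k)=-k(k-2)/(k-1)$ times the identity. By the analytic implicit function theorem, this equation has a unique doubly stochastic solution near $J/k$. The solution is analytic in $X$ and equals
$$\Gamma(X)=\frac Jk+\frac{k-1}{k(k-2)}\Pi X\Pi+O(\|X\|^2).$$
Substitution in (2) proves (5) and shows that $\Phi$ is analytic near $0$.

Now use the coordinates $p_i=e^{\xi_i}/\sum_le^{\xi_l}$, where $\sum_i\xi_i=0$. Multiplying a column by a positive constant multiplies $\operatorname{per}_M$ by that constant. Hence
$$\log\beta_{k,M}(p)=\Phi(\xi\mu^{\mathsf T})-n\log\sum_ie^{\xi_i}.$$
Since $\|\Pi\mu\|^2=S+n-n^2/k$, equations (5) and (3) give
$$
\begin{aligned}
\log\frac{\beta_{k,M}(p)}{\beta_{k,M}(U_k)}
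&=\frac12\left[\frac{R(S+n-n^2/k)}{k-1}-\frac nk\right]\|\xi\|^2+O(\|\xi\|^3)\\
&=\frac{R\,\Delta}{2k(k-1)^2}\|\xi\|^2+O(\|\xi\|^3).
\end{aligned}
$$
The assertion follows.

*$M=\infty$ and $k=2$.* Here $H\equiv0$, so $\beta_{2,\infty}(p)=\max(p_1^{\mu_1}p_2^{\mu_2},\,p_1^{\mu_2}p_2^{\mu_1})$. Also $\Delta=q(2)=(\mu_1-\mu_2)^2$. At $p=(\frac{1+t}2,\frac{1-t}2)$,
$$\beta_{2,\infty}(p)=2^{-n}\bigl(1+|\mu_1-\mu_2|\,|t|+O(t^2)\bigr).$$
So $U_2$ is a strict local minimum when $\Delta>0$. ∎

*Proof of Theorem 1.* If $k=2$ and $\mu_1=\mu_2$, then for every $M$ the function $\beta_{2,M}$ is a positive multiple of $(p_1p_2)^{\mu_1}$. Thus $U_2$ is a strict maximum. Together with Proposition 3 and its proof, this gives (b).

For (c), Theorem 2 gives $|\Delta-q(k)|\le Cn/M$, where we take $C\ge1$ to include $M=1$. This proves the first assertion. The second follows because $q(k)$ is an integer. For optimality, take $k=2$ and $\mu_1=\mu_2+1$. By (4),
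$$\Delta=1-\frac{3n}{M+2}.$$
So $U_2$ is a local maximum for $M<3n-2$ and a local minimum for $M>3n-2$. The case $n=3$ is the exception in (a).

For (a), we have $\tau\ge0$, with strict inequality when $M\ge2$. Hence $\Delta>0$ if $k>\Upsilon$, or if $k=\Upsilon$ and $M\ge2$. For the assertions about maxima, write
$$\Delta=n(\tau-\Lambda),\qquad\Lambda=(k-1)(n-1)(1-k/\Upsilon).$$
By Theorem 2 and (4), it suffices to have $\Lambda\ge2$, or $\Lambda>1$ when $k=2$.

- Suppose $3\le k<\lfloor\Upsilon\rfloor$. If $\Upsilon=\infty$, then $\Lambda\ge2$. Otherwise $\Lambda\ge(n-1)\frac{k-1}{k+1}$, which is at least $2$ when $n\ge5$. If $n\le4$, then $4\le\Upsilon<\infty$ forces $n=4$, $S=2$ and $\Upsilon=6$. For $k=3,4,5$ we get $\Lambda=3,3,2$.
- Suppose $2=k<\lfloor\Upsilon\rfloor$. The case $\mu_1=\mu_2$ was settled above. Otherwise, $n^2/2-n\le S\le n(n-1)/3$ gives $n\le4$. The multiplicities $\{1,3\}$ have $\Upsilon=2$, so only the excluded case remains.
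- Suppose $k=\lfloor\Upsilon\rfloor$ and $\Upsilon-k\ge4/(n-1)$. Then $\Lambda>4(k-1)/(k+1)$, which suffices. ∎

## 3. Comparing two rows

From now on $M$ is finite. Put $f(t)=t(M+1-t)$. For $1\le t\le M$,
$$f(t)\,\omega(t)=\omega(t-1).\tag{6}$$

We need rectangular tables. Fix $r\ge2$ and column sums $c_1,\dots,c_k\in\{0,\dots,M\}$ with total $rM$, and suppose $c:=c_1\ge1$. Draw an $r\times k$ table with these column sums and all row sums $M$, with probability proportional to its weight. Let $a=(a_1,\dots,a_r)$ be its first column, and let $F$ be the law of $a$. For $b\in\mathbb Z_{\ge0}^r$ with sum $c-1$, put
$$F_i(b)=(b_i+1)F(b+e_i).$$

**Lemma 4.** If $i\ne j$ and $b_i\ge b_j$, then
$$F_j(b)\le F_i(b)\le\frac{M-b_j}{M-b_i}F_j(b).$$
The first inequality is strict if $r=k$, $M\ge2$ and $b=(M-1)e_i$.

*Proof.* Call a nonnegative finitely supported function on $2\mathbb Z$ or on $2\mathbb Z+1$ *bell-shaped* if it is even and nonincreasing in $|t|$. Convolution preserves this property; this is the discrete form of a theorem of Wintner [10]. Indeed, each bell-shaped function is a nonnegative combination of indicators of sets $\{-h,-h+2,\dots,h\}$, and the convolution of two such indicators is a symmetric trapezoid.

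For $0\le s\le M$, define $g_s(u-v)=\omega(u)\omega(v)$ for integers $u,v\ge0$ with $u+v=s$, and let $g_s$ vanish elsewhere. If $u+v=s-1$ and $u\ge v\ge0$, then
$$\frac{g_s(u-v+1)}{g_s(u-v-1)}=\frac{f(v+1)}{f(u+1)}\le1,$$
because $f(u+1)-f(v+1)=(u-v)(M-s)$. So $g_s$ is bell-shaped.

Take $i=1$, $j=2$ and $d=b_1-b_2\ge0$. It suffices to prove the inequalities with rows $3,\dots,r$ fixed, their first entries being $b_3,\dots,b_r$. Let $s_l\le M$ be the sum left for the first two rows in column $l$. Then $s_1=b_1+b_2+1$ and $\sum_ls_l=2M$.

Let $G=g_{s_2}*\dots*g_{s_k}$. Up to a common positive factor, the contributions to $F_1(b)$ and $F_2(b)$ are
$$\frac{G(d+1)}{M-b_1}\qquad\text{and}\qquad\frac{G(d-1)}{M-b_2}.$$
Since $G(d+1)\le G(d-1)$, the second inequality follows.

For the first inequality, view $G(d\pm1)$ as the total weight of the arrays $(u_l,v_l)_{l\ge2}$ with $u_l+v_l=s_l$ and $\sum_l(u_l-v_l)=d\pm1$. In $G(d+1)$ we have $\sum_lu_l=M-b_2$. In $G(d-1)$ we have $\sum_lv_l=M-b_1$. Multiply by these sums and apply (6) to each term. This gives
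$$
\begin{aligned}
&(M-b_2)G(d+1)-(M-b_1)G(d-1)\\
&\qquad=\sum_{l\ge2}\ \sum_{u+v=s_l-1}\omega(u)\omega(v)\left(\frac1{M-u}-\frac1{M-v}\right)G_l(d-u+v),
\end{aligned}
$$
where $G_l$ is the convolution defining $G$ with the factor $g_{s_l}$ omitted. Pair $(u,v)$ with $(v,u)$. For $t=u-v>0$, the pair contributes a positive multiple of $G_l(d-t)-G_l(d+t)$, which is nonnegative.

For strictness, fix the other rows to be $Me_3,\dots,Me_k$. Then $d=M-1$, $G_2$ is a point mass at $0$, and the pair with $(u,v)=(M-1,0)$ contributes positively. ∎

The following quantity measures the excess dispersion of the column over a uniform multinomial vector:
$$\zeta=\frac1c\,\mathbb E\sum_{i\ne j}a_i(a_i-1-a_j)=\frac rc\,\mathbb E\sum_ia_i(a_i-1)-(c-1).\tag{7}$$

**Lemma 5.** We have $\zeta\ge0$, and
$$\zeta\le\frac{c-1}{2(M-c)+3}\quad\text{if }r=2,\qquad\qquad\zeta\le\frac{2(r-1)}{r-2}\quad\text{if }r\ge3.$$

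*Proof.* By Lemma 4,
$$c\zeta=\sum_b\sum_{i<j}(b_i-b_j)\bigl(F_i(b)-F_j(b)\bigr)\ge0.$$
The same lemma gives, for all $i,j,b$,
$$(b_i-b_j)\bigl((M-b_i)F_i(b)-(M-b_j)F_j(b)\bigr)\le0.\tag{8}$$

Let $r=2$ and $\delta=a_1-a_2$. Summing (8) over $b$ gives
$$\mathbb E\bigl[f(a_1)(\delta-1)-f(a_2)(\delta+1)\bigr]\le0.$$
Here $f(a_1)-f(a_2)=(M+1-c)\delta$ and $f(a_1)+f(a_2)=(M+1)c-(c^2+\delta^2)/2$. Therefore
$$(2M-2c+3)\,\mathbb E\delta^2\le c(2M+2-c).$$
Since $\zeta=\mathbb E\delta^2/c-1$, the bound follows.

Let $r\ge3$. For $b_i\ge b_j$ we have $\frac{M-b_j}{M-b_i}\le\frac{c-b_j}{c-b_i}$, so (8) remains true with $c$ in place of $M$. Divide that version by $(c-b_i)(c-b_j)$, and sum over $b$ and $i<j$. We obtain
$$\mathbb E\sum_{j:\,a_j<c}\frac{\sum_{i\ne j}a_i(a_i-1-a_j)}{c-a_j}\le0.$$
Put $V_j=\sum_{i\ne j}a_i^2-(c-a_j)^2/(r-1)\ge0$. The $j$th summand equals
$$\frac{V_j}{c-a_j}+\frac{c-a_j}{r-1}-1-a_j\ \ge\ \frac{V_j}c+\frac{c-a_j}{r-1}-1-a_j.$$
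The right side is negative when $a_j=c$, so we may sum it over all $j$. This yields $\mathbb E\sum_jV_j\le rc$. On the other hand,
$$\mathbb E\sum_jV_j=\frac{r-2}{r-1}\,\mathbb E\Bigl(r\sum_ia_i^2-c^2\Bigr)=\frac{r-2}{r-1}\,c\,(\zeta+r-1).$$
The bound follows. ∎

## 4. Exact identities for the square table

Let $k\ge3$ and $M\ge2$, and let $A$ be the random table in $\mathcal A_{k,M}$. Put
$$N=M-1,\qquad\kappa=k(k-2),\qquad\alpha=(k-2)M+1,\qquad x=R-1.$$
Then
$$\tau=\frac{(\kappa+1)x}{1+x},\qquad\tau-1=\frac{\kappa x-1}{1+x}.\tag{9}$$

From now on $a$ is the first *row* of $A$. By transposition, its law $F$ satisfies Lemma 4 with $r=k$ and $c=M$. On vectors $b\in\mathbb Z_{\ge0}^k$ with sum $N$, define the probability measure $P(b)=\frac kMF_1(b)$. We write its expectation as
$$\langle h\rangle=\frac kM\,\mathbb E\bigl[a_1\,h(a-e_1)\bigr].$$
Let $b^*$ be $b$ with its first two coordinates exchanged, and let $D=b_1-b_2$. Note that $P(b^*)=\frac kMF_2(b)$, and that $P$ is symmetric in $b_2,\dots,b_k$. Since $\mathbb E(a_1^2-a_1a_2)=\frac k{k-1}\operatorname{Var}(a_1)$,
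$$\langle D\rangle=x,\qquad\langle b_2\rangle=\frac{N-x}k.\tag{10}$$

Given $a$, the other rows of $A$ form a table as in Section 3, with $r=k-1$ and column sums $M-a_l$. Let $\zeta_2(a)$ be the quantity (7) for its second column, with $\zeta_2(a)=0$ if $a_2=M$. This function is symmetric in the coordinates $a_l$, $l\ne2$. Put $z(b)=\zeta_2(b+e_1)$. By Lemma 5,
$$0\le z\le K:=\frac{2(k-2)}{k-3}\quad(k\ge4),\qquad\qquad0\le z\le\frac{N-b_2}{2b_2+3}\quad(k=3).\tag{11}$$

The next lemma is used in the manner of Stein's method [11]: we sum antisymmetric test functions against a symmetric measure.

**Lemma 6.**

1. The quantity $P(b)\,(\alpha+b_2-z(b))$ is positive and invariant under $b\mapsto b^*$.
2. For every function $h$ of one variable, $\langle z\,h(b_2)\rangle=(k-2)\langle D\,h(b_3)\rangle$.
3. If $h(a)$ is symmetric in $a_1,a_2$, then $\langle b_2D\,h(b+e_1)\rangle=-\langle b_2\,h(b+e_1)\rangle$.

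*Proof.* (1) Let $\mathcal T$ be the set of $(k-1)\times k$ tables with row sums $M$ and column sums $M\mathbf1-b-e_1$. Let $Z$ be its total weight. By (6), up to a constant independent of $b$,
$$P(b)\ \propto\ \frac{\prod_l\omega(b_l)}{M-b_1}\,Z.$$
Since $f(t)=Mt-t(t-1)$, definition (7) gives
$$\sum_{B\in\mathcal T}w(B)\sum_if(B_{i2})=Z\,\frac{M-b_2}{k-1}\,(\alpha+b_2-z(b)).$$
By (6), the left side is the total weight $Z'(b)$ of the tables with column sums $M\mathbf1-b-e_1-e_2$, one row sum $M-1$, and all other row sums $M$. Hence
$$P(b)(\alpha+b_2-z(b))\ \propto\ \frac{\prod_l\omega(b_l)\;Z'(b)}{(M-b_1)(M-b_2)}.$$
This is positive and symmetric in $b_1,b_2$.

(2) By the symmetry of $\zeta_2$,
$$\langle z\,h(b_2)\rangle=\frac k{M(k-1)}\,\mathbb E\bigl[(M-a_2)\zeta_2(a)h(a_2)\bigr].$$
By (7), the last expectation equals
$$\mathbb E\Bigl[h(a_{12})\sum_{\substack{i,j\ge2\\ i\ne j}}a_{i2}(a_{i2}-1-a_{j2})\Bigr].$$
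Given $a_{12}$, the remaining entries of column 2 have the same law as the remaining entries of row 1. So this is $(k-1)(k-2)\,\mathbb E[h(a_2)\,a_1(a_1-1-a_3)]$. Exchanging coordinates 2 and 3 proves the identity.

(3) This restates $\mathbb E[a_1a_2(a_1-a_2)h(a)]=0$. ∎

Part (1) gives $\langle D(\alpha+b_2-z)\rangle=0$. Using (10), and parts (2) and (3) with $h=1$, we obtain
$$(\kappa M+k+1)\,x=N+k\langle zD\rangle,\qquad k\langle z\rangle=\kappa x.\tag{12}$$

## 5. Proof that $0<\tau<2$

By (9), we must show that
$$0<x<\frac2{\kappa-1}.\tag{13}$$

### The lower bound and second moments

If $h(b^*)=h(b)$, then
$$\langle Dh\rangle=\sum_{b:\,D>0}D\,h(b)\bigl(P(b)-P(b^*)\bigr).$$
By Lemma 4, all these differences are nonnegative and at least one is positive. Taking $h=1$ gives $x>0$. Moreover, $\langle Dh\rangle\le Nx$ whenever $h\le N$.

Write $D_+=\max(D,0)$. Then $D^2=D(b_1+b_2)-2b_2D$ and $2D_+^2=D^2+D|D|$. By Lemma 6(3) and (10),
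$$\langle D^2\rangle<N\Bigl(x+\frac2k\Bigr),\qquad\langle D_+^2\rangle<N\Bigl(x+\frac1k\Bigr).\tag{14}$$

### The upper bound for $k\ge4$

Since $z\ge0$ and $D\le N$, (12) gives $x\le N/(\kappa+k+1)$. This proves (13) when $N\le2$. It also covers $(k,N)=(4,3)$, since $3/13<2/7$.

For the other cases, use $D\le2+D_+^2/8$. By (11), (12) and (14),
$$k\langle zD\rangle<2\kappa x+\frac{KN}8(1+kx).$$
Substituting in (12) and dividing by $N$ gives
$$x\left[\kappa-\frac{\kappa-k-1}N-\frac{kK}8\right]<1+\frac K8.$$
The bracket increases with $N$. There are three cases.

- If $k=4$ and $N\ge4$, then $K=4$ and the bracket is at least $21/4$. Hence $x<2/7$.
- If $k=5$ and $N\ge3$, then $K=3$ and the bracket is at least $81/8$. Hence $x<11/81<1/7$.
- If $k\ge6$ and $N\ge3$, then $K\le8/3$ and the bracket is at least $(2\kappa+1)/3$. Hence $x<4/(2\kappa+1)$.

Each bound implies (13).

### The upper bound for $k=3$

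Put $\gamma=N/3$, so that $\alpha=3\gamma+2$. We claim that
$$\frac{P(b)}{P(b^*)}\le\frac{\gamma+b_1}{\gamma+b_2}\qquad\text{whenever }D\ge1.\tag{15}$$
Lemma 4 bounds the left side by $(b_3+1+b_1)/(b_3+1+b_2)$. This proves (15) if $b_3+1\ge\gamma$.

Otherwise $2b_2+D=N-b_3>2\gamma+1$. By Lemma 6(1) and $z(b^*)\ge0$,
$$\frac{P(b)}{P(b^*)}\le\frac{\alpha+b_1}{\alpha+b_2-z(b)}.$$
It therefore suffices to show $(\gamma+b_1)z(b)\le(\alpha-\gamma)D$. By (11), this follows from
$$(\gamma+b_1)(3\gamma-b_2)\le(2\gamma+2)\,D\,(2b_2+3).\tag{16}$$
By the AM–GM inequality, the left side of (16) is at most $(2\gamma+D/2)^2$.

- If $D=1$, then $2b_2>2\gamma$, and (16) follows.
- If $D\ge2$, then $D(2b_2+3)\ge4b_2+3D>2(2\gamma+D/2)$. Also $2\gamma+D/2\le2(2\gamma+2)$, because $D\le3\gamma$. Again (16) follows.

This proves (15). Pairing $b$ with $b^*$ now gives $\langle D(\gamma+b_2)\rangle\le0$. By Lemma 6(3) and (10), this says $\gamma x\le(N-x)/3$. Hence $x\le N/(N+1)<1$, which is (13). ∎

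## 6. Proof that $|\tau-1|\le C/M$

All implied constants in this section are absolute. By (13), (14) and (12),
$$x=O(k^{-2}),\quad\operatorname{Var}(a_1)=O(M/k),\quad\langle D^2\rangle=O(M/k),\quad\langle z\rangle=O(1/k).$$
Also $kM/3\le\alpha\le kM$. It suffices to prove
$$\langle zD\rangle=O(1/k).\tag{17}$$
Indeed, (12) then gives $\kappa x=1+O(1/M)$, and (9) finishes the proof.

We use two consequences of symmetry. First, $\langle h(b+e_1)\rangle=\mathbb Eh(a)$ if $h$ is symmetric in all coordinates. Second, for a nonnegative function $h$ of one variable,
$$\langle h(b_2)\rangle=\mathbb E\left[\frac{k(M-a_2)}{(k-1)M}h(a_2)\right]\le\frac32\,\mathbb Eh(a_2).\tag{18}$$

**Step 1: moments of $z$.** We claim that
$$\langle z^2\rangle=O(1/k),\qquad\langle z^2D^2\rangle=O(M/k).\tag{19}$$
For $k\ge4$ this follows from $0\le z\le4$.

For $k=3$, Lemma 4 and (15) imply $F_i(b)\le4F_j(b)$ for all $i,j,b$. Let $\pi_t=\Pr(a_2=t)$. Summing $F_1(b)+F_3(b)\le8F_2(b)$ over all $b$ with $b_2=t$ gives
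$$(M-t)\pi_t\le8(t+1)\pi_{t+1}.$$
Thus $\pi_t\le\pi_{t+1}/2$ when $t+1\le M/17$. By (18), the event $b_2\le M/34$ has $P$-probability $O(2^{-M/34})$. On this event $z,|D|\le M$. Off it, $z\le17$ by (11). This proves (19).

**Step 2: a decomposition.** With $a=b+e_1$, define
$$Y=\frac1{M-a_2}\sum_{l\ne2}\Bigl(a_l-\frac{M-a_2}{k-1}\Bigr)^2,\qquad W=M-kb_3.$$
Since $\zeta_2(a)$ is symmetric in the coordinates $l\ne2$,
$$\langle z\,a_1\rangle=\left\langle z\,\frac{\sum_{l\ne2}a_l^2}{M-a_2}\right\rangle=\left\langle z\Bigl(Y+\frac{M-a_2}{k-1}\Bigr)\right\rangle.$$
Now $D=a_1-1-a_2$, so Lemma 6(2) gives
$$\langle zD\rangle=\langle zY\rangle-\langle z\rangle+\frac{k-2}{k-1}\langle DW\rangle.\tag{20}$$

**Step 3: $\langle DW\rangle=O(1/k)$.** The function $DW$ changes sign under $b\mapsto b^*$. Lemma 6(1) and (3) therefore give
$$\alpha\langle DW\rangle=\langle b_2W\rangle+\langle zDW\rangle.$$
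We have $\langle W\rangle=1+x$ by (10), and $\langle W^2\rangle=O(kM)$ by (18). By Cauchy–Schwarz,
$$\langle b_2W\rangle=\frac Mk\langle W\rangle-\frac1k\langle(M-kb_2)W\rangle=O(M).$$
Similarly, (19) gives $\langle zDW\rangle=O(M)$. Dividing by $\alpha$ proves the claim.

**Step 4: concentration of a quadratic statistic.** Let $V(a)=\sum_l(a_l-M/k)^2$, so that $\mathbb EV=O(M)$. Put
$$T=V(b+e_1)-\mathbb EV,\qquad\sigma^2=\langle T^2\rangle=\operatorname{Var}V.$$
Up to additive constants, $\sum_{i\ne j}a_i(a_i-1-a_j)=kV$ and $\sum_{i\ne j}a_ia_j=-V$. By symmetry and Lemma 6(3),
$$\langle DT\rangle=\frac{k\sigma^2}{M(k-1)},\qquad\langle b_2DT\rangle=-\langle b_2T\rangle=\frac{\sigma^2}{M(k-1)}.$$
Since $T(b^*)=T(b)-2D$, the function $D(T-D)$ changes sign under $b\mapsto b^*$. Lemma 6(1) and (19) give
$$\frac{k\alpha+1}{M(k-1)}\,\sigma^2=\langle D^2(\alpha+b_2-z)\rangle+\langle zDT\rangle\le O(M^2)+O\bigl(\sqrt{M/k}\bigr)\,\sigma.$$
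The coefficient on the left is at least $k/3$. Hence $\sigma^2=O(M^2/k)$.

**Step 5: $\langle zY\rangle=O(1/k)$.** We have $0\le Y\le\min\{M,\ V/(M-b_2)\}$.

On the event $b_2\le M/2$, we have $Y\le2(\mathbb EV+|T|)/M$. By (19) and Step 4, this event contributes at most
$$\frac{2\,\mathbb EV}M\langle z\rangle+\frac{2\sigma}M\langle z^2\rangle^{1/2}=O(1/k).$$
On the event $b_2>M/2$, we have $zY\le4M$ by (11). This event has $P$-probability $O(1/(kM))$, by (18) and Chebyshev's inequality. So it also contributes $O(1/k)$.

All three terms in (20) are therefore $O(1/k)$. This proves (17), and completes the proofs of Theorems 2 and 1. ∎

## 7. Remaining questions

The results concern local optimality only. They do not determine the type of $U_k$ in general when $\Delta=0$; apart from the excluded case, this can occur only at $k=\lfloor\Upsilon\rfloor$.

I have also not proved that $\tau_{k,M}$ increases with $M$. That statement would replace the bound $2$ in Theorem 2 by $1$, and would show that the sign of $\Delta$ changes at most once as $M$ grows.
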